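\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}
\title[Two barriers]{On Montgomery's pair correlation conjecture:\\ two barriers that cannot both stand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Even under the Riemann hypothesis, the normalized gaps between zeros of the zeta-function are not known to have lower limit below $1/2$, and the bounds of von Koch, Cram\'er and Selberg for the primes have been improved only in their constants. Assuming the Riemann hypothesis, we prove that at least one of these two barriers falls. Either the gaps below some $\lambda<1/2$ have positive upper density, or all of those bounds can be lowered in order of magnitude; in particular $p_{n+1}-p_n=o(\sqrt{p_n}\log p_n)$. A single prime gap of Cram\'er's size already forces a positive proportion of zero gaps below one half. We do not decide which alternative holds.
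\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background} Write $\zeta(s)$ for the Riemann zeta-function, $p_n$ for the $n$th prime, and $\psi(x)=\sum_{n\le x}\Lambda(n)$. Under the Riemann hypothesis (RH), von Koch \cite{vK} and Cram\'er \cite{Cr} proved that
\[
\psi(x)-x\ll \sqrt x\log^2x\qquad\text{and}\qquad p_{n+1}-p_n\ll\sqrt{p_n}\log p_n .
\]
Under the same hypothesis, Selberg \cite{S} proved that $\sum_{p_n\le x}(p_{n+1}-p_n)^2\ll x\log^3x$, and that the interval $[x,x+f(x)\log^2x]$ contains a prime for almost all $x$ whenever $f(x)\to\infty$. The constants have since been sharpened (see \cite{CMS} for Cram\'er's), but none of these orders of magnitude has been lowered on RH alone. A proof of RH has recently been announced by Alp\"oge (see \cite{Liu}); we keep it as a hypothesis.

\subsection{Pair correlation and the Alternative Hypothesis} Let $0<\gamma_1\le\gamma_2\le\cdots$ be the ordinates of the zeros, repeated according to multiplicity, and let $N(T)$ count those up to $T$. Montgomery \cite{M} evaluated
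\[
F(\alpha,T)=\frac{2\pi}{T\log T}\sum_{0<\gamma,\gamma'\le T}T^{i\alpha(\gamma-\gamma')}\frac{4}{4+(\gamma-\gamma')^2}
\]
for $|\alpha|<1$ and conjectured that it tends to $1$ for $|\alpha|\ge1$. Carneiro, Chandee, Chirre and Milinovich \cite{CCCM} showed that its long averages are close to the conjectured value; see also \cite{CMR}. As they point out, such bounds leave room for delta spikes. A spike at $\alpha=2$ is the obstacle to improving Cram\'er's bound, and a spike at $\alpha=1$ is the obstacle for almost all intervals. The improvements in \cite{GaMu,HB,HBG} rest on pair correlation hypotheses that exclude spikes.

Montgomery's conjecture also predicts that
\[
D(\lambda,T):=\frac1{N(T)}\,\#\Big\{n:\ \gamma_n\le T,\ \ \gamma_{n+1}-\gamma_n\le\frac{2\pi\lambda}{\log T}\Big\}
\]
stays away from zero for every $\lambda>0$. After a long series of papers, most recently \cite{In}, Bondarenko and Heap \cite{BH2} proved on RH that the normalized gaps have lower limit at most $\frac12$; see also \cite{DP}. The obstacle to going further is the Alternative Hypothesis, by which we mean the assertion that almost all normalized gaps are close to positive half-integers. It is compatible with the known correlations of the zeros \cite{LR}. It also puts a spike of the largest possible mass at $\alpha=2$ \cite{Bal}, so it appears to be the worst case for Cram\'er's problem too. We show that in this case Cram\'er's bound can in fact be improved.

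\subsection{Summary of results}

\subsubsection{The dichotomy}

\begin{theorem}\label{T1}
Assume RH. At least one of the following two statements is true.

\smallskip
\noindent{\rm (A)} There is a $\lambda<\frac12$ such that $\limsup_{T\to\infty}D(\lambda,T)>0$.

\smallskip
\noindent{\rm (B)} All of the following hold:
\begin{itemize}
\item[(i)] $p_{n+1}-p_n=o(\sqrt{p_n}\log p_n)$;
\item[(ii)] $\psi(x)-x=o(\sqrt x\log^2x)$;
\item[(iii)] for every $\eps>0$, the interval $[x,x+\eps\log^2x]$ contains a prime for almost all $x$, and contains a sum of two primes for all large $x$;
\item[(iv)] $\sum_{p_n\le x}(p_{n+1}-p_n)^2=o(x\log^3x)$.
\end{itemize}
\end{theorem}

Statement (A) refutes the Alternative Hypothesis. As usual, a multiple zero counts as a gap of length $0$.

\subsubsection{A single irregular interval} The dichotomy holds at each scale separately.

\begin{theorem}\label{T2}
Assume RH. For every $\eps>0$ there are $\delta,C>0$ with the following property. If $x$ is sufficiently large, $h=\eps\sqrt x\log x$, and $|\psi(x+h)-\psi(x)-h|\ge\eps h$, then
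\[
D\Big(\frac12-\delta,\ \frac{C\sqrt x}{\log x}\Big)\ge\delta .
\]
\end{theorem}

The closest earlier results concern Siegel zeros. These produce half-integer spacings \cite{CI}, primes in intervals shorter than $\sqrt x$ \cite{FI}, and, on RH, some gaps below one half \cite{BH1}. In those arguments an exceptional character supplies a second $L$-function to work with. Here we have only information about spacings.

\subsubsection{Sums over the zeros} Both theorems come from the next one.

\begin{theorem}\label{T3}
Assume RH. Let $T\to\infty$ through a sequence along which
\begin{equation}\label{H}
D(\lambda,3T)\to0\quad\text{for every }\lambda<\tfrac12 .
\end{equation}
Fix $g\in C_c^\infty((1,2))$ and $\alpha>0$. Let $x=T^{\alpha+o(1)}$ and $\Sigma(x)=\sum_\gamma g(\gamma/T)\,x^{i\gamma}$.
\begin{itemize}
\item[(i)] If $\alpha\notin\{4,6,8,\dots\}$, then $\Sigma(x)=o(T\log T)$.
\item[(ii)] If $\alpha$ is not an even integer, then $\int_x^{2x}|\Sigma(y)|^2\d y/y=o(T\log^2T)$.
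\end{itemize}
\end{theorem}

The main case is (i) with $\alpha=2$, where the spike is present. In Section \ref{S3} we show that \eqref{H} places the zeros, locally, on a translate of the half-integer lattice. This step analyses the case of near equality in the argument of Bondarenko and Heap \cite{BH2}; the quotient of shifted zeta-functions and the M\"obius resonator used there are their ideas. In Section \ref{S4} we determine the position of the lattice. Its unoccupied sites give $1/\zeta$ a functional equation, and the root number of that equation can be expressed by a bilinear form. Van der Corput's method then shows that the lattice is uncorrelated with every fixed arithmetic progression of the same spacing. The function that vanishes on the unoccupied sites plays the part of the second $L$-function in \cite{CI}; compare the matrix model in \cite{RV}. We work with limits of $\zeta$ as random entire functions, in the spirit of \cite{CNN,So}.

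\subsubsection{Limitations} This paper does not prove Montgomery's conjecture or extend the range of his theorem. Both (A) and (B) are expected to be true, and we prove neither on its own. The constants in Theorem \ref{T2} come from compactness, and we give no values for them.

\subsection{Notation} We write $e(z)=e^{2\pi iz}$, $\widehat f(z)=\int f(\beta)e(-\beta z)\d\beta$ and $z=u+iy$. The upper half-plane is $\HH$, and $\zeta(s)=\chi(s)\zeta(1-s)$. We put $L=\log T$ and $\ell_r=(\log r)/L$. The average over $t\in[T,2T]$ is $\E_T$. The mean value theorem \cite{MV} is the statement that
\[
\E_T\Big|\sum_jc_je^{i\lambda_jt}\Big|^2=\Big(1+O\Big(\frac1{\delta T}\Big)\Big)\sum_j|c_j|^2
\]
when the real numbers $\lambda_j$ are $\delta$-separated. RH is assumed from now on.

\section{The zeta-function at the scale of its zeros}\label{S2}

Nothing in this section uses \eqref{H}.

\subsection{Preliminaries} Put $s(z)=\frac12+it-2\pi iz/L$, so that $n^{-s(z)}=n^{-1/2-it}e(\ell_nz)$, and define
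\[
\zeta_t(z)=\zeta(s(z)),\qquad Z_t=\zeta_t/\zeta_t(i),\qquad m_t=Z_t'/Z_t .
\]
The non-trivial zeros become the real points $\tau_\gamma=(t-\gamma)L/2\pi$. The Dirichlet coefficients of $m_t$ are $2\pi i\Lambda(n)/L$. For $\im a\ge0$ and $b\in\R$, the coefficients $\rho_{a,b}(n)$ of $\zeta_t(z+a)/\zeta_t(z+b)$ are multiplicative, with
\begin{equation}\label{rho}
\rho_{a,b}(p^k)=e(a\ell_p)^{k-1}\big(e(a\ell_p)-e(b\ell_p)\big).
\end{equation}
We call $f_t$ \emph{admissible} if it is $m_t$ or a fixed linear combination of such ratios.

Let $\G$ be the Gevrey class of compactly supported $\phi$ with $\sup|\phi^{(k)}|\le C_\phi^{k+1}(k!)^{3/2}$ for all $k$. It contains cutoff functions for all compact intervals, and it is stable under multiplication by functions analytic near the support \cite[\S\S1.3, 8.4]{Ho}. Integration by parts gives
\begin{equation}\label{decay}
\widehat\phi(z)\ll\exp\big(C|y|-c|u|^{2/3}\big)\qquad(\phi\in\G).
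\end{equation}
For $\phi\in\G$ we define
\[
f_\phi(z)=\int_\R f(v+i)\,\widehat\phi(v+i-z)\d v .
\]
This operation multiplies $e(\beta z)$ by $\phi(\beta)$.

The partial fraction formula for $\zeta'/\zeta$ gives the crude bounds
\begin{equation}\label{crude}
\frac{\zeta'}\zeta(s),\ \log|\zeta(s)|\ \ll\ L\log(|\im s|+2)\qquad\big(\re s\ge\tfrac12+\tfrac{2\pi}L,\ |s-1|\ge\tfrac14\big).
\end{equation}
Suppose $f_t$ is admissible or equals $\zeta_t^{\pm1}$, and has Dirichlet coefficients $a_n$. We move the line of integration to $\re s=2$. The only possible pole has $|v|\asymp TL$, so by \eqref{decay}
\begin{equation}\label{filter}
(f_t)_\phi(z)=\sum_na_n\phi(\ell_n)n^{-s(z)}+O\big(e^{-\sqrt T}\big)
\end{equation}
for bounded $z$.

\subsection{Moment bounds} Parts (i) and (ii) below are essentially due to Rodgers \cite{R}.

\begin{lemma}\label{moments}
\begin{itemize}
\item[(i)] For fixed $A>0$ and $|u|\le T$ we have $\E_T\exp(A|m_t(u+i)|)\ll1$.
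\item[(ii)] On each compact subset of $\C$ we have $\log|Z_t|\le C(1+|m_t(i)|)$. On each compact subset of $\HH$ the same bound holds for $|m_t|$ and $|\log Z_t|$.
\item[(iii)] The quantity $\Gamma_t=\sup_{u\in\R}(1+|u|)^{-3/5}\big|\log|Z_t(u+i)|\big|$ satisfies $\E_T\Gamma_t^2\ll1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\xi$ be Riemann's completed function and $h_t(z)=\frac{2\pi i}L\frac{\xi'}\xi(s(z))$. Then $\im h_t(z)=\sum_\gamma y/|z-\tau_\gamma|^2$, and Stirling's formula gives $h_t=\pi i-m_t+O(1/L)$ for $|z|\le L$. Since $h_t$ maps $\HH$ to itself, the Schwarz--Pick lemma shows that $\log|h_t|$ is $1$-Lipschitz for the hyperbolic distance. This proves (ii) in $\HH$. The rest of (ii) follows because $|\xi(s(z))|$ is even in $y$ and increases with $|y|$.

The Lipschitz bound also gives $m_t(i)\ll K(1+|m_t(iK)|)$ for $1\le K\le L/9$. Put $\log X=L/(2\pi K)$. For $T/2\le t\le3T$, Selberg's formula \cite[\S14.21]{Ti} gives
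\[
m_t(iK)\ll1+\frac1L\Big|\sum_{p<X^2}a_p\,p^{-1/2-it}\Big|,
\]
where $0\le a_p\le\log p$ does not depend on $t$, and the higher prime powers have been bounded trivially. With $k=\lfloor K\rfloor$, the $2k$th moment of the sum is $\ll k!\,(C\log X)^{2k}$ by the mean value theorem. Hence $|m_t(i)|>C_0K$ for a proportion $\ll(C/K)^k$ of these $t$. The choice $K=L/9$ shows that $m_t(i)\ll L$ always. This proves (i).

In (iii), the range $|u|\ge L^4$ is covered by \eqref{crude}. Let $|u|\le L^4+1$, and take $\phi\in\G$ supported in $(-\frac12,\frac12)$ with $\phi(0)=1$. The function $k_1(v)=\mathbf 1_{v\ge0}-\int_{-\infty}^v\widehat\phi(-v')\d v'$ decays rapidly, and
\[
\int_0^u\big(m_t-(m_t)_\phi\big)(v+i)\d v=\int_\R m_t(v+i)\big(k_1(u-v)-k_1(-v)\big)\d v .
\]
This has bounded mean square, by (i) and \eqref{crude}. By \eqref{filter}, the mean square of $\int_0^u(m_t)_\phi(v+i)\d v$ is
\[
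\ll1+\sum_{p\le T}\frac{\min(1,u^2\ell_p^2)}p\ll\log(2+|u|).
\]
Using (i) between consecutive integers, we get $\E_T\Gamma_t^2\ll\sum_{j\in\Z}(1+|j|)^{-6/5}\log(2+|j|)\ll1$.
\end{proof}

\subsection{Passing to the limit} With $g$, $\alpha$ and $x$ as in Theorem \ref{T3}, put
\[
\omega_t=g(t/T)\,x^{it},\qquad \kappa_t=\chi(\tfrac12+it)\,\overline{\zeta_t(i)}/\zeta_t(i).
\]
It is enough to prove Theorem \ref{T3} along a subsequence of any given sequence. By Lemma \ref{moments} and the theorems of Montel and Prokhorov, we may assume that $(Z_t,\kappa_t,\omega_t)$ converges in law to a triple $(Z,\kappa,\omega)$, for the topology of locally uniform convergence. We write $\E$ and $\|\cdot\|$ for the expectation and the $L^2$-norm in the limit.

The function $Z$ is entire, $Z(i)=1$, and its zeros $\tau$ are real. The functional equation becomes
\begin{equation}\label{FE}
Z(z)=\kappa\,e(z)\,\overline{Z(\bar z)},\qquad|\kappa|=1 .
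\end{equation}
The admissible functions become $m=Z'/Z$ and the linear combinations of
\[
\Phi_{a,b}(z)=Z(z+a)/Z(z+b).
\]
The functions $(Z_t^{\pm1})_\phi$ converge in law to $(Z^{\pm1})_\phi$, jointly with the triple. Indeed \eqref{decay} and Lemma \ref{moments}(iii) make the tails of the integrals small in probability, uniformly in $T$. For admissible $f_t$, parts (i) and (ii) of the lemma and \eqref{crude} show in the same way that $(f_t)_\phi(z)$ converges to $f_\phi(z)$, with bounded fourth moment. Sums $\sum_\gamma f(\tau_\gamma)$ with $f\in C_c(\R)$ are $O(\im h_t(i))$, so they too converge with their moments.

Replacing $t$ by $t-2\pi v/L$ shows that the law of $(Z,\omega)$ is invariant under the flow
\[
(Z,\omega)\longmapsto\big(Z(\cdot+v)/Z(v+i),\ e(-\alpha v)\,\omega\big)\qquad(v\in\R).
\]
By Stone's theorem the flow acts on $L^2$ as $e(v\Theta)$, with $\Theta$ self-adjoint. An admissible $f$ is stationary, meaning that $e(v\Theta)f(z)=f(z+v)$. The definition of $f_\phi$ and Cauchy's theorem give
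\[
f_\phi(z)=\phi(\Theta)\,e((z-i)\Theta)f(i)=\phi(\Theta)f(z)\qquad(z\in\HH).
\]
By \eqref{filter} this vanishes when $\phi$ is supported in $(-\infty,0)$. So $f(i)$ has spectrum in $[0,\infty)$, and $f(z)=e((z-i)\Theta)f(i)$ for $y\ge1$. Write the spectral measure of $f(i)$ as $e^{-4\pi\beta}\d\sigma_f(\beta)$, and define
\[
\Pi f(z)=\mathbf 1_{[0,1)}(\Theta)\,e((z-i)\Theta)f(i)\qquad(z\in\C).
\]
Its Taylor series converges almost surely, so $\Pi f$ is a stationary random entire function. We have
\begin{equation}\label{norms}
\|\Pi f(z)\|^2=\int_{[0,1)}e^{-4\pi\beta y}\d\sigma_f(\beta),\qquad\quad\|(f-\Pi f)(z)\|\ll e^{-2\pi y}\quad(y\ge1).
\end{equation}

\begin{lemma}\label{means}
On $[0,1)$ we have $\d\sigma_m=4\pi^2\beta\d\beta$. If $f=\sum_jc_j\Phi_{a_j,b_j}$, then
\begin{equation}\label{hooks}
\|\Pi f(0)\|^2=\Big|\sum_jc_j\Big|^2+4\pi^2\iint\limits_{\substack{v,v'\ge0\\ v+v'<1}}\Big|\sum_jc_j(a_j-b_j)\,e(a_jv+b_jv')\Big|^2\d v\d v' .
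\end{equation}
\end{lemma}

\begin{proof}
If $\phi\in\G$ is supported in $(-\infty,1)$, then \eqref{filter} and the mean value theorem give
\[
\int|\phi|^2\d\sigma_f=\|f_\phi(0)\|^2=\lim_{T\to\infty}\sum_n\frac{|a_n\phi(\ell_n)|^2}n .
\]
For $f=m$ the claim follows from Mertens' theorem. For ratios, it suffices by the continuity theorem to compute the Laplace transforms of the positive measures $\sum_n|a_n|^2n^{-1}\delta_{\ell_n}$. For $\nu>0$, the Euler product, \eqref{rho}, Mertens' theorem and Frullani's integral give
\begin{align*}
\sum_n\frac{\rho_{a,b}(n)\overline{\rho_{c,d}(n)}}{n^{1+\nu/L}}
&\longrightarrow\exp\int_0^\infty\big(e(av)-e(bv)\big)\big(e(-\bar cv)-e(-dv)\big)e^{-\nu v}\frac{\d v}v\\
&=1+\frac{4\pi^2(a-b)(\bar c-d)}{\big(\nu-2\pi i(a-\bar c)\big)\big(\nu-2\pi i(b-d)\big)} .
\end{align*}
The reciprocal of the denominator is $\int_0^\infty\!\int_0^\infty e\big((a-\bar c)v+(b-d)v'\big)e^{-\nu(v+v')}\d v\d v'$, and \eqref{hooks} follows.
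\end{proof}

\subsection{Growth} Let $\mathcal E[a,b]$ be the class of entire functions with
\[
\log|f(z)|\le-2\pi\min(ay,by)+O\big(1+|z|^{3/5}\big).
\]
In almost sure statements, implied constants may depend on the sample.

\begin{lemma}\label{growth}
Almost surely the following hold.
\begin{itemize}
\item[(i)] For $y\ge1$ we have $m(z)\ll|z|^{11/20}/y$ and $\log|Z(z)|\ll|z|^{3/5}$. Moreover $Z\in\mathcal E[0,1]$, and
\begin{equation}\label{poisson}
\pi-\im m(z)=\sum_\tau\frac{y}{|z-\tau|^2}\qquad(z\in\HH).
\end{equation}
\item[(ii)] For a given admissible $f$ we have $\Pi f\in\mathcal E[0,1]$, and $(f-\Pi f)(z)\ll|z|^2e^{-2\pi y}$ for $y\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}
Lemmas \ref{moments} and \ref{means} give $\|m(z)\|\ll1/y$ for $y\ge\frac12$. So $\iint_{y\ge1/2}|m|^2|z|^{-11/10}$ is almost surely finite. The mean value inequality on the disc of radius $y/2$ about $z$ gives the bound for $m$. The bound for $\log|Z|$ holds on $y=1$ by Lemma \ref{moments}(iii) and Fatou's lemma, and extends upwards by integrating $m$.

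The meromorphic function $\pi i-m$ has non-negative imaginary part in $\HH$ and is real on $\R$. Its Herglotz representation has no linear term, since $m(iy)\to0$. This is \eqref{poisson}. Together with \eqref{FE}, it shows that $|e(-z/2)Z(z)|$ is even in $y$ and increases with $|y|$. Hence $Z\in\mathcal E[0,1]$.

Part (ii) follows from \eqref{norms} in the same way as the bound for $m$, using the weight $(1+|z|)^{-4}$ and discs of radius $1$.
\end{proof}

\begin{lemma}\label{reproduce}
Let $f\in\mathcal E[a,b]$, and let $\phi\in\G$ equal the finite sum $\sum_jc_je(\beta u_j)$ for $\beta$ in a neighbourhood of $[a,b]$. Then $f_\phi(0)=\sum_jc_jf(u_j)$.
\end{lemma}

\begin{proof}
Take $\varphi\in\G$ with $\widehat\varphi(0)=1$. By \eqref{decay} and the Paley--Wiener theorem, $f(z)\widehat\varphi(\eps z)$ is an absolutely convergent superposition of exponentials $e(\beta z)$ with $a-C\eps\le\beta\le b+C\eps$. So the identity holds for this function when $\eps$ is small. Let $\eps\to0$ and use dominated convergence.
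\end{proof}

\section{The half-integer lattice}\label{S3}

Assume \eqref{H} in this section and the next. For fixed $R$ and $\lambda<\frac12$, the probability that two of the points $\tau_\gamma\in[-R,R]$ are within $\lambda$ of each other tends to $0$. By Hurwitz's theorem, the zeros of $Z$ are almost surely simple and at least $\frac12$ apart.

\begin{proposition}\label{lattice}
Almost surely, $e(-2\tau)$ takes the same value $\eta$ at all the zeros $\tau$ of $Z$.
\end{proposition}

\subsection{An almost exact periodicity} Write $Z_\pm(z)=Z(z\pm\frac14)$ and $\nabla f(z)=f(z+\frac14)-f(z-\frac14)$. Let $w$ be a positive integer, and put
\[
J(z)=Z(z+iw),\qquad M=\Pi(J/Z),\qquad G=ZM .
\]
Thus $M$ is a mollifier of length $T$, and the factor $J$ removes the small primes from it.

\begin{lemma}\label{defect}
We have $|\nabla G(u+i)|\le\big(|Z_+(u+i)|+|Z_-(u+i)|\big)Y_w(u)$, where $\|Y_w(u)\|\ll1$ uniformly in $u$ and $w$.
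\end{lemma}

\begin{proof}
By \eqref{poisson}, $\frac12-\frac1\pi\arg(Z_+/Z_-)$ is the Poisson integral of the number of zeros in $(u-\frac14,u+\frac14)$. This number is $0$ or $1$. Hence $\re(Z_+/Z_-)\ge0$ in $\HH$, and
\[
B=\frac{Z_+-Z_-}{Z_++Z_-}\quad\text{satisfies}\quad|B|\le1\ \text{ in }\HH .
\]
Put $M_\pm=\Pi(J/Z_\pm)$, $R=\frac12(M_-+M_+)$, $Q=\frac12(M_--M_+)$, and
\[
\Delta=BR-Q=\frac{Z_+M_+-Z_-M_-}{Z_++Z_-} .
\]
The function $\Delta$ would vanish if $\Pi$ were omitted, so \eqref{norms} gives $\|\Delta(iy)\|\ll_we^{-2\pi y}$ for $y\ge1$. It also gives $\|Q(-iy)\|=o(e^{2\pi y})$ as $y\to\infty$. The function $\E\big[\Delta(z)\overline{Q(\bar z)}\big]$ is holomorphic in $\HH$ and independent of $u$. It is therefore constant, and letting $y\to\infty$ shows that it is zero.

The function $\|\Delta(z)\|^2$ is subharmonic and independent of $u$, hence convex in $y$. It tends to zero, so it decreases. Expanding $\|\Delta+Q\|^2=\|BR\|^2\le\|R\|^2$ at $z=iy$ and letting $y\to0$, we obtain
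\[
\|\Delta(i)\|^2\le\|R(0)\|^2-\|Q(0)\|^2=\re\E\big[M_+(0)\overline{M_-(0)}\big].
\]
Since $J/Z_\pm=\Phi_{iw,\pm1/4}$, polarizing \eqref{hooks} gives
\begin{align*}
\E\big[M_+(0)\overline{M_-(0)}\big]&=1+4\pi i\big(w+\tfrac i4\big)^2\int_0^1e^{-4\pi wv}\big(1+e^{-\pi iv}\big)\d v\\
&=1+\frac iw\big(w+\tfrac i4\big)^2+i\big(w+\tfrac i4\big)+O\big(we^{-4\pi w}\big).
\end{align*}
The terms of size $w$ are purely imaginary, and the real part is $\frac14+O(we^{-4\pi w})$. Thus $\|\Delta(i)\|\ll1$.

Finally, $\nabla G=(Z_++Z_-)\Delta+Z_+E_+-Z_-E_-$, where
\[
E_\pm=M(\cdot\pm\tfrac14)-M_\pm=\Pi\big(\Phi_{iw\pm1/4,\,\pm1/4}-\Phi_{iw,\,\pm1/4}\big).
\]
By \eqref{norms} and \eqref{hooks}, $\|E_\pm(i)\|^2\ll\int_0^1(1+wv)^2e^{-4\pi wv}\d v\ll1$. We take $Y_w(u)=(|\Delta|+|E_+|+|E_-|)(u+i)$.
\end{proof}

\subsection{Proof of Proposition \ref{lattice}} Let $\mathcal B$ be the event that $e(-2\tau)\ne e(-2\tau')$ for some zeros $\tau,\tau'$. It is invariant under the flow.

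\smallskip
\noindent{\it Step 1. On $\mathcal B$ the values $Z(iw)$ are rarely large.} By Lemma \ref{growth}, the entire function $H=G-J=Z\,(M-J/Z)$ belongs to $\mathcal E[1,2]$. The quotient
\[
\frac{e((\beta-2)\tau)-e((\beta-2)\tau')}{2i\sin(\pi\beta/2)}
\]
is analytic for $0<\beta<4$, so some $\phi\in\G$ agrees with it near $[1,2]$. The operator $\nabla$ multiplies $e(\beta z)$ by $2i\sin(\pi\beta/2)$. Hence Lemma \ref{reproduce} gives $(\nabla H)_\phi(0)=e(-2\tau)H(\tau)-e(-2\tau')H(\tau')$. As $G$ vanishes at $\tau$ and $\tau'$, this reads
\begin{equation}\label{key}
(\nabla G)_\phi(0)=(\nabla J)_\phi(0)-e(-2\tau)J(\tau)+e(-2\tau')J(\tau').
\end{equation}
By Lemma \ref{growth}(i), $J(z)/J(0)\to1$ locally uniformly as $w\to\infty$. Also $\log|J(u+i)/J(0)|\ll(1+|u|)^{3/5}$ uniformly in $w$: use the bound for $m$ when $|u|\le w$, and the bound for $\log|Z|$ otherwise. By dominated convergence, the right side of \eqref{key} is
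\[
Z(iw)\big(e(-2\tau')-e(-2\tau)+o(1)\big).
\]
By Lemma \ref{defect} and \eqref{decay}, the left side is $\ll X_w:=\int_\R Y_w(u)(1+u^2)^{-1}\d u$, with a constant that does not depend on $w$. So on $\mathcal B$ we almost surely have $Z(iw)\ll X_w$ for large $w$. Since $\E X_w\ll1$,
\begin{equation}\label{small}
\mathbf 1_{\mathcal B}\,\frac{\max(\log|Z(iw)|,0)}{\sqrt{\log w}}\to0\quad\text{in probability.}
\end{equation}

\noindent{\it Step 2. A central limit theorem.} Let $V_w=\int_i^{iw}m(z)\d z$, so that $\re V_w=\log|Z(iw)|$. By Lemma \ref{means},
\[
\|V_w\|^2=\int\frac{(e^{-2\pi\beta}-e^{-2\pi w\beta})^2}{4\pi^2\beta^2}\d\sigma_m(\beta)=\log w+O(1).
\]
We follow Selberg's method of moments. Fix $k$, and take $\phi\in\G$ supported in $(-\frac1{2k},\frac1{2k})$ and equal to $1$ near $0$. Then $\|V_w-\phi(\Theta)V_w\|\ll_k1$. By \eqref{filter}, $\phi(\Theta)V_w$ is the limit in law of
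\[
\sum_p\phi(\ell_p)\big(e^{-2\pi w\ell_p}-e^{-2\pi\ell_p}\big)p^{-1/2-it},
\]
because the higher prime powers tend to $0$ in mean square. The coefficients of $p^{-it}$ tend to $0$ uniformly as $T\to\infty$. The mean value theorem therefore shows that the mixed moments of $\phi(\Theta)V_w$ of order at most $k$ are those of a complex Gaussian. Since $k$ is arbitrary, $V_w/\sqrt{\log w}$ tends in law to a standard complex Gaussian.

\smallskip
\noindent{\it Step 3. Conclusion.} The event $\mathcal B$ is invariant and $\sigma_m(\{0\})=0$, so $\E[\mathbf 1_{\mathcal B}V_w]=0$. The quantity in \eqref{small} is bounded in $L^2$, so it tends to $0$ in $L^1$. Hence
\[
\E\big[\mathbf 1_{\mathcal B}|\re V_w|\big]=2\,\E\big[\mathbf 1_{\mathcal B}\max(\re V_w,0)\big]=o\big(\sqrt{\log w}\big).
\]
A Gaussian has no atom at $0$, so $\mathcal B$ has probability zero. \qed

\subsection{The spikes} The zeros of $Z$ form a stationary point process. Let $\sigma$ be its spectral measure, so that
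\[
\E\Big|\sum_\tau f(\tau)\Big|^2=\int|\widehat f|^2\d\sigma\qquad(f\in C_c^\infty(\R)).
\]
By \eqref{poisson} at $y=1$ and Lemma \ref{means}, the process has intensity $1$ and $\sigma=\delta_0+|\beta|\d\beta$ on $(-1,1)$. This is Montgomery's theorem.

By Proposition \ref{lattice}, $\sigma$ has period $2$. If $f$ is supported in an interval of length less than $\frac12$, then $\E|\sum_\tau f(\tau)|^2=\int|f|^2$ and $\sum_k|\widehat f(\beta+2k)|^2=\frac12\int|f|^2$. So each period has mass $2$. The open interval $(-1,1)$ already carries this mass, and therefore
\begin{equation}\label{sigma}
\sigma=\sum_{k\in\Z}\delta_{2k}+\operatorname{dist}(\beta,2\Z)\d\beta .
\end{equation}

\section{The position of the lattice}\label{S4}

Suppose that $\alpha=2$. The flow multiplies $\omega$ by $e(-2v)$ and $\eta$ by $e(2v)$, so $\omega\eta$ is invariant. It is the limit of $g(\gamma/T)x^{i\gamma}$ for the zeros near $t$.

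\begin{proposition}\label{phase}
If $\alpha=2$, then $\E[\omega\eta]=0$.
\end{proposition}

Fix real functions $\phi_0,\phi_1\in\G$, with $\phi_0$ supported in $(-\frac1{20},\frac1{20})$ and $\phi_0(0)=1$, and with $\phi_1\not\equiv0$ supported in $(\frac15,\frac14)$. Put $\phi_2(\beta)=\phi_1(1-\beta)$ and
\[
A(t)=\sum_r\frac{\phi_0(\ell_r)}{r^{1/2+it}},\qquad M_j(t)=\sum_n\frac{\mu(n)\phi_j(\ell_n)}{n^{1/2+it}}\quad(j=1,2),\qquad P(t)=\sum_p\frac{\phi_1(\ell_p)}{p^{1/2+it}} .
\]
We evaluate
\[
I=\E_T\Big[g(t/T)\,x^{it}\,\chi(\tfrac12+it)\,\overline{A(t)}\,M_2(t)\,P(t)\Big]
\]
in two ways.

\subsection{A bilinear estimate} The first evaluation uses nothing about the zeros.

\begin{lemma}\label{bilinear}
If $x=T^{2+o(1)}$, then $I\ll T^{-1/20+o(1)}$.
\end{lemma}

\begin{proof}
We have $\chi(\frac12+it)=e^{\pi i/4}(t/2\pi e)^{-it}(1+O(1/t))$. By stationary phase, uniformly for $q>0$,
\[
\int g(t/T)\,\chi(\tfrac12+it)\,q^{it}\d t=2\pi\sqrt q\;g(2\pi q/T)\,e(q)+O(1).
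\]
Apply this with $q=xr/(np)$. The errors total $O(T^{-9/20})$, and so
\[
I=\frac{2\pi\sqrt x}T\sum_r\phi_0(\ell_r)\sum_{n,p}\frac{\mu(n)\phi_2(\ell_n)\phi_1(\ell_p)}{np}\,g\Big(\frac{2\pi xr}{npT}\Big)\,e\Big(\frac{xr}{np}\Big)+O\big(T^{-9/20}\big).
\]
Fix $r$, and let $S$ be the part of the inner sum with $K<p\le2K$, where $T^{1/5}\ll K\ll T^{1/4}$. In $S$ we have $n\asymp N:=xr/(TK)\ge T^{3/4-o(1)}$. Apply Cauchy's inequality in $n$ and expand the square. For $p\ne p'$, the phase $xr(1/p-1/p')/n$ has second derivative of size $V/N^2$, where
\[
T/K\le V:=T|p-p'|/K\le T .
\]
By van der Corput's second derivative test \cite[Theorem 5.9]{Ti} and partial summation, the sum over $n$ is $\ll\sqrt V+N/\sqrt V$. Hence
\[
|S|^2\ll\frac1K+\frac{\sqrt T}N+\sqrt{\frac KT}\ll T^{-1/5}.
\]
There are at most $T^{1/20}$ values of $r$ and $O(L)$ values of $K$, and $\sqrt x/T=T^{o(1)}$.
\end{proof}

\subsection{A functional equation for the reciprocal} Put $\mathcal A=Z_{\phi_0}$ and $\mathcal M_j=(1/Z)_{\phi_j}$.

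\begin{lemma}\label{dual}
Almost surely, $\kappa\,\mathcal M_2(0)=-\eta\,\overline{\mathcal M_1(0)}$.
\end{lemma}

\begin{proof}
The zeros of $Z$ are simple, so Proposition \ref{lattice} shows that
\[
Z^\sharp(z)=\frac{1-\eta\,e(2z)}{Z(z)}
\]
is entire. It has finite order, being an entire quotient of two such functions. By Lemma \ref{growth} and \eqref{FE} it is $\ll\exp(C|u|^{3/5})$ on the lines $y=\pm1$. By the Phragm\'en--Lindel\"of principle, the same holds between these lines.

Since $\phi_j$ is supported in $(0,1)$, moving the line of integration upwards shows that $(e(2z)/Z)_{\phi_j}=0$. So $\mathcal M_j=(Z^\sharp)_{\phi_j}$. Moving the line down to $\R$ now gives
\[
\mathcal M_j(0)=\int_\R Z^\sharp(u)\,\widehat{\phi_j}(u)\d u .
\]
On the real line \eqref{FE} gives $\overline{Z^\sharp(u)}=-\kappa\bar\eta\,e(-u)Z^\sharp(u)$, and we have $\widehat{\phi_2}(u)=e(-u)\overline{\widehat{\phi_1}(u)}$. Therefore $\overline{\mathcal M_1(0)}=-\kappa\bar\eta\,\mathcal M_2(0)$.
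\end{proof}

\subsection{Proof of Proposition \ref{phase}}

\noindent{\it Step 1. Coefficient bounds.} By Fourier inversion, the coefficient of $n^{-1/2-it}$ in $AM_j$ is $\iint_{\R^2}\widehat{\phi_0}(a)\widehat{\phi_j}(b)\rho_{a,b}(n)\d a\d b$. For both values of $j$ its modulus is at most
\[
\varrho_n:=\iint_{\R^2}\big|\widehat{\phi_0}(a)\,\widehat{\phi_1}(b)\,\rho_{a,b}(n)\big|\d a\d b .
\]
By \eqref{rho} we have $\varrho_{np}\le2\varrho_n$, and $|\rho_{a,b}(p^k)|\le\min(2,2\pi|a-b|\ell_p)$ for real $a,b$. For $0<\eps\le1$, Mertens' estimates give
\[
\sum_{1<n\le T^\eps}\frac{|\rho_{a,b}(n)|^2}n\le\exp\Big(\sum_{p\le T^\eps}\frac{|\rho_{a,b}(p)|^2}{p-1}\Big)-1\ll\eps^2(2+|a-b|)^{C}.
\]
By Minkowski's inequality,
\begin{equation}\label{coeff}
\sum_{1<n\le T^\eps}\varrho_n^2/n\ll\eps^2\qquad(0<\eps\le1).
\end{equation}

\noindent{\it Step 2. The limit of $I$.} Let $\mathcal P=m_\phi$ with $\phi(\beta)=\phi_1(\beta)/(2\pi i\beta)$. By \eqref{crude} and \eqref{filter}, the quantities $A/\zeta_t(i)$, $\zeta_t(i)M_j$ and $P$, with the polynomials evaluated at $t-2\pi u/L$, converge jointly in law to $\mathcal A(u)$, $\mathcal M_j(u)$ and $\mathcal P(u)$. Moreover
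\[
\chi(\tfrac12+it)\,\overline A\,M_2=\kappa_t\cdot\overline{A/\zeta_t(i)}\cdot\zeta_t(i)M_2 .
\]
The polynomials $AM_2$ and $P^2$ have length at most $T^{17/20}$. By \eqref{coeff} and the mean value theorem, $\E_T|AM_2|^2\ll1$ and $\E_T|P|^4\ll1$. So the integrand of $I$ is bounded in $L^{4/3}$, and we may pass to the limit. Lemmas \ref{bilinear} and \ref{dual} give
\begin{equation}\label{orth}
\E\big[\omega\eta\,Y(0)\big]=0,\qquad\text{where}\quad Y(u)=\overline{\mathcal A(u)\mathcal M_1(u)}\,\mathcal P(u).
\end{equation}

\noindent{\it Step 3. Removing the weight.} The process $Y$ is stationary, since the normalizations of $Z$ and $1/Z$ cancel. It is the limit of $\sum_rc_r\,r^{it}e(-\ell_ru)$, where $\overline{AM_1}P=\sum_rc_rr^{it}$. Here $r$ runs over the fractions $n/p$ with $n\le T^{3/10}$ and $p\le T^{1/4}$, and the numbers $\log r$ are $\gg T^{-11/20}$ apart.

The coefficient of $p^{-1/2-it}$ in $AM_1$ is $-\phi_1(\ell_p)$, so
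\[
c_1=-\sum_p\frac{\phi_1(\ell_p)^2}p\longrightarrow c:=-\int\phi_1(\beta)^2\frac{\d\beta}\beta\ne0 .
\]
If $r>1$ is an integer, then $c_r\ll\varrho_r/\sqrt r$. If $r$ is not an integer, it determines $n$ and $p$, and $|c_r|\le\varrho_n|\phi_1(\ell_p)|/\sqrt{np}$. Thus \eqref{coeff} and Mertens' theorem give
\[
\sum_{r\ne1,\ |\ell_r|\le\eps}|c_r|^2\ll\eps+o(1)\qquad(0<\eps\le1).
\]
Fix $f\in C_c^\infty(\R)$ with $\int f=1$, and let $f^R(u)=R^{-1}f(u/R)$ with $R\ge1$. By Fatou's lemma and the mean value theorem,
\[
\Big\|\int f^R(u)Y(u)\d u-c\,\Big\|^2\le\liminf_{T\to\infty}\sum_{r\ne1}|c_r|^2\,|\widehat f(R\ell_r)|^2\ll\frac1R .
\]
Since $\omega\eta$ is invariant, we may replace $Y(0)$ by $\int f^RY$ in \eqref{orth}. Letting $R\to\infty$ gives $c\,\E[\omega\eta]=0$. \qed

\subsection{Proof of Theorem \ref{T3}} Let $\alpha>0$ be arbitrary again, and keep $f^R$ as above. Put
\[
\mathcal S_R=\sum_\tau f^R(\tau)e(-\alpha\tau).
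\]
If $\alpha$ is not an even integer, \eqref{sigma} gives $\|\mathcal S_R\|\to0$ as $R\to\infty$. If $\alpha=2$, then $\mathcal S_R=\eta\sum_\tau f^R(\tau)$. The last sum has mean $1$, and its mean square tends to $1$ by \eqref{sigma}. So $\|\mathcal S_R-\eta\|\to0$ in this case.

Since $x^{it}e(-\ell_x\tau_\gamma)=x^{i\gamma}$, for every fixed $R$ we have
\[
\frac{2\pi}{TL}\,\Sigma(x)=\E_T\Big[\omega_t\sum_\gamma f^R(\tau_\gamma)e(-\ell_x\tau_\gamma)\Big]+o(1)=\E[\omega\mathcal S_R]+o(1).
\]
Part (i) follows on letting $R\to\infty$, using Proposition \ref{phase} when $\alpha=2$.

For (ii), Plancherel's theorem gives, for large $T$,
\[
\frac{2\pi}{TL}\int_\R|\widehat f(R\beta)|^2\,|\Sigma(T^{\alpha-\beta})|^2\d\beta=\E_T\Big|\sum_\gamma g(\gamma/T)f^R(\tau_\gamma)e(-\alpha\tau_\gamma)\Big|^2\le\|g\|_\infty^2\|\mathcal S_R\|^2+o(1).
\]
Keep only the range $x\le T^{\alpha-\beta}\le2x$, in which $\widehat f(R\beta)=1+o(1)$, and let $R\to\infty$. \qed

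\section{Primes in short intervals}

\subsection{The explicit formula} For $k\in C_c^\infty(\R)$ put $S(x,U)=\sum_\gamma\widehat k(\gamma/2\pi U)\,x^{i\gamma}$, where $\gamma$ runs over the ordinates of both signs. For large $x$ and $U$, the explicit formula gives
\begin{equation}\label{EF}
U\sum_n\frac{\Lambda(n)}{\sqrt n}\,k\Big(U\log\frac xn\Big)=\sqrt x\,\big(\widehat k(0)+O(1/U)\big)-S(x,U)+O(1).
\end{equation}
There are $O(\log(|j|+2))$ ordinates in $[j,j+1)$, and Gallagher's lemma states that
\[
\int_x^{2x}\Big|\sum_\gamma c_\gamma y^{i\gamma}\Big|^2\frac{\d y}y\ll\sum_{j\in\Z}\Big(\sum_{j\le\gamma<j+1}|c_\gamma|\Big)^2 .
\]
These facts give the classical bounds
\begin{equation}\label{classical}
S(x,U)\ll U\log U,\qquad\int_x^{2x}|S(y,U)|^2\frac{\d y}y\ll U\log^2U .
\end{equation}\begin{lemma}\label{smooth}
Let $U\to\infty$ through a sequence along which $D(\lambda,cU)\to0$ for all fixed $\lambda<\frac12$ and $c>0$. Let $x=U^{\alpha+o(1)}$. The first bound in \eqref{classical} holds with $o(\cdot)$ if $\alpha=2$, and the second holds with $o(\cdot)$ if $1\le\alpha<2$.
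\end{lemma}

\begin{proof}
The zeros with $|\gamma|\le\eps U$ or $|\g\amma|\ge U/\eps$ contribute $O(\eps)$ times the bounds in \eqref{classical}. A smooth partition of unity splits the remaining part into $O_\eps(1)$ sums $\Sigma(x)$ and their conjugates, each with $T$ a fixed multiple of $U$. Apply Theorem \ref{T3}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}} Suppose the theorem fails for some $\eps$. Then for each large $j$ there is an $x=x_j\ge e^j$ with $|\psi(x+h)-\psi(x)-h|\ge\eps h$ and
\[
D\big(\tfrac12-j^{-2},\,j\sqrt x/\log x\big)<j^{-2}.
\]
Put $U=x/h=\sqrt x/(\eps\log x)$. For fixed $\lambda<\frac12$ and $c>0$ we have $D(\lambda,cU)\ll1/j$. So Lemma \ref{smooth} gives $S(x,U)=o(\sqrt x)$, and \eqref{EF} becomes
\[
\sum_n\Lambda(n)\,k\Big(U\log\frac xn\Big)=\big(\widehat k(0)+o(1)\big)h\qquad(k\ge0).
\]
Taking for $k$ smooth majorants and minorants of the indicator function of $[-1,0]$, we get $\psi(x+h)-\psi(x)\sim h$. This is a contradiction. \qed

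\subsection{Proof of Theorem \ref{T1}} Suppose that (A) is false, so that \eqref{H} holds along every sequence. Higher prime powers contribute $O(\log^2x)$ to $\psi(x+h)-\psi(x)$ when $h\ll\sqrt x\log x$. So (i) follows from Theorem \ref{T2}.

For (ii) we start from
\[
\psi(x)-x=-\sqrt x\sum_{|\gamma|\le x}\frac{x^{i\gamma}}{i\gamma}+O(\sqrt x).
\]
Up to an error $O(\log x)$, a smooth partition of unity splits the sum into $O(\log x)$ terms $T^{-1}\Sigma(x)$ and their conjugates, with $T=2^{j/2}\le x$ and one fixed $g$. Each term is $O(\log x)$. By Theorem \ref{T3}(i) it is $o(\log x)$, uniformly when $\log T/\log x$ lies in a compact subset of $(0,1]\setminus\{\frac14,\frac16,\dots\}$. Such a subset can have measure arbitrarily close to $1$, and (ii) follows.

Let $\mathfrak m(X,h)$ be the measure of the set of $x\in[X,2X]$ for which $[x,x+h]$ contains no prime. We use \eqref{EF} with $U=3X/h$, and with $k\ge0$ supported in $(-1,0)$ and $\widehat k(0)=1$. If $(\log X)^{5/2}\le h\ll\sqrt X\log X$, then $|S(x,U)|\gg\sqrt X$ at each such $x$. If $1\le h<(\log X)^{5/2}$, the same is true outside a set of measure $O(h\sqrt X)$, on which $[x,x+h]$ contains a higher prime power. By \eqref{classical} and Lemma \ref{smooth},
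\begin{equation}\label{measure}
\mathfrak m(X,h)\ll\frac{X\log^2X}h\qquad\big(1\le h\ll\sqrt X\log X\big),
\end{equation}
and this holds with $o(\cdot)$ uniformly for $h\le X^{1/2-\delta}$, for each fixed $\delta>0$.

The choice $h=\eps\log^2X$ gives the first claim in (iii). For the second, let $N$ be large and $h=\frac12\eps\log^2N$. Then some $x\in[N/3,2N/3]$ has primes in both $[x,x+h]$ and $[N-x,N-x+h]$, and their sum lies in $[N,N+\eps\log^2N]$.

For (iv), the gaps with $X\le p_n\le\frac32X$ and $2h<p_{n+1}-p_n\le4h$ contribute $O(h\,\mathfrak m(X,h))$ to the sum of squares. By Cram\'er's bound, only $h\ll\sqrt X\log X$ can occur. Summing \eqref{measure} over dyadic values of $h$ gives $(O(\delta)+o(1))X\log^3X$. We let $\delta\to0$ and sum over $X$ in a geometric progression. \qed

\begin{thebibliography}{99}
\bibitem{Bal} S.~Baluyot, On the pair correlation conjecture and the alternative hypothesis, J. Number Theory 169 (2016), 183--226.
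\bibitem{BH1} A.~Bondarenko and W.~Heap, Siegel zeros and small gaps between zeros of the Riemann zeta function, arXiv:2608.07399.
\bibitem{BH2} A.~Bondarenko and W.~Heap, Half-sized gaps between zeros of the Riemann zeta function, arXiv:2610.26038.
\bibitem{CCCM} E.~Carneiro, V.~Chandee, A.~Chirre and M.~B.~Milinovich, On Montgomery's pair correlation conjecture: a tale of three integrals, J. Reine Angew. Math. 786 (2022), 205--243.
\bibitem{CMR} E.~Carneiro, M.~B.~Milinovich and A.~P.~Ramos, Fourier optimization and Montgomery's pair correlation conjecture, arXiv:2310.01913.
\bibitem{CMS} E.~Carneiro, M.~B.~Milinovich and K.~Soundararajan, Fourier optimization and prime gaps, Comment. Math. Helv. 94 (2019), 533--568.
\bibitem{CNN} R.~Chhaibi, J.~Najnudel and A.~Nikeghbali, The circular unitary ensemble and the Riemann zeta function: the microscopic landscape and a new approach to ratios, Invent. Math. 207 (2017), 23--113.
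\bibitem{CI} J.~B.~Conrey and H.~Iwaniec, Spacing of zeros of Hecke $L$-functions and the class number problem, Acta Arith. 103 (2002), 259--312.
\bibitem{Cr} H.~Cram\'er, Some theorems concerning prime numbers, Ark. Mat. Astr. Fys. 15 (1920), no.~5.
\bibitem{DP} B.~Durkan and A.~Pearce-Crump, Small and large gaps between zeros of Dirichlet $L$-functions, arXiv:2610.28527.
\bibitem{FI} J.~Friedlander and H.~Iwaniec, Exceptional characters and prime numbers in short intervals, Selecta Math. 10 (2004), 61--69.
\bibitem{GaMu} P.~X.~Gallagher and J.~H.~Mueller, Primes and zeros in short intervals, J. Reine Angew. Math. 303/304 (1978), 205--220.
\bibitem{HB} D.~R.~Heath-Brown, Gaps between primes, and the pair correlation of zeros of the zeta-function, Acta Arith. 41 (1982), 85--99.
\bibitem{HBG} D.~R.~Heath-Brown and D.~A.~Goldston, A note on the differences between consecutive primes, Math. Ann. 266 (1984), 317--320.
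\bibitem{Ho} L.~H\"ormander, The analysis of linear partial differential operators I, Springer, 1983.
\bibitem{In} S.~Inoue, Small gaps between consecutive zeros of the Riemann zeta-function, arXiv:2604.05733.
\bibitem{vK} H.~von Koch, Sur la distribution des nombres premiers, Acta Math. 24 (1901), 159--182.
\bibitem{LR} J.~C.~Lagarias and B.~Rodgers, Higher correlations and the alternative hypothesis, Q. J. Math. 71 (2020), 257--280.
\bibitem{Liu} B.~Liu, On a complete written proof of the Generalized Riemann Hypothesis for Dirichlet $L$-functions, arXiv:2611.38136.
\bibitem{M} H.~L.~Montgomery, The pair correlation of zeros of the zeta function, Proc. Sympos. Pure Math. 24 (1973), 181--193.
\bibitem{MV} H.~L.~Montgomery and R.~C.~Vaughan, Hilbert's inequality, J. London Math. Soc. (2) 8 (1974), 73--82.
\bibitem{R} B.~Rodgers, Tail bounds for counts of zeros and eigenvalues, and an application to ratios, Comment. Math. Helv. 92 (2017), 311--347.
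\bibitem{RV} B.~Rodgers and H.~S.~Vallabhaneni, Autocorrelations of characteristic polynomials for the Alternative Circular Unitary Ensemble, Glasgow Math. J. 66 (2024), 51--64.
\bibitem{S} A.~Selberg, On the normal density of primes in small intervals, and the difference between consecutive primes, Arch. Math. Naturvid. 47 (1943), 87--105.
\bibitem{So} S.~Sodin, On the critical points of random matrix characteristic polynomials and of the Riemann $\xi$-function, Q. J. Math. 69 (2018), 183--210.
\bibitem{Ti} E.~C.~Titchmarsh, The theory of the Riemann zeta-function, 2nd ed., Oxford University Press, 1986.
\end{thebibliography}

\end{document}
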